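\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mdef}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem}) }

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\RR}{\mathsf{R}^{\circ}}
\newcommand{\SSSS}{\mathbb{S}}
\newcommand{\xx}{\underline{\mathsf{x}}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the classification of\\ charge-conserving loop braid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Martin, Rowell and Torzewska classified the strict monoidal functors $\FF$, with $\FF(1)=1$, from the loop braid category $\LL$ to the category $\Match^N$ of charge-conserving matrices. These fall into varieties which, up to relabelling, are equinumerous with pairs of plane partitions of total degree $N$. We give a short, self-contained proof of their theorem. The symmetric generator is normalised first, which reduces the problem to the case where it acts as a signed flip. The remaining relations then become two identities, from which the solutions are read off in all ranks at once. The classification of charge-conserving braid representations is not used, and no list of low-rank solutions is needed.
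\end{abstract}

\section{Introduction}

The loop braid group $LB_n$ is the group of motions of $n$ unknotted, unlinked, oriented circles in the 3-ball \cite{Dahm,Goldsmith,Damiani}. Two neighbouring circles can change places by passing one through the other, or by going around each other. Accordingly a local representation of these groups is given by two operators on $V\otimes V$: a Yang--Baxter operator $R$ and an involutive Yang--Baxter operator $S$, tied together by two mixed relations. Following the discovery of an unexpected $4\times4$ example in \cite{DMR}, Martin, Rowell and Torzewska \cite{MRT} determined all such pairs that are \emph{charge conserving}, meaning that both operators preserve the span of $\ket{ij}$ and $\ket{ji}$ for all basis labels $i,j$.

Their result (Theorem~\ref{th:main} below) has the following form. Divide the labels $1,\dots,N$ into `nations', give each nation a sign, and divide it into a top `county' and possibly a bottom one. Then
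\\ (I) each such division yields an explicit variety of representations; and
\\ (II) up to conjugation by a diagonal matrix there are no others.

The proof in \cite{MRT} begins with $R$. It takes as input the classification of charge-conserving Yang--Baxter operators by Martin and Rowell \cite{MR}, decides which of the six rank 2 types admit an $S$, checks the surviving rank 3 configurations, and then matches the outcome with the construction case by case. We know of no other proof.

In this article we begin with $S$ instead. Operators $R$ that do not extend then never have to be considered, and nothing from \cite{MR} is required. Moreover the main computation is an equivalence, so it proves (I) and (II) together.

In \S\ref{ss:setup} we fix the problem and discuss earlier work. In \S\ref{ss:prep} we give two operations that preserve solutions, and in \S\ref{ss:reduce} we use them to simplify $S$. The index sets and the recipe of \cite{MRT} are set out in \S\ref{ss:construct}. The key Lemma and the Theorem are proved in \S\ref{ss:main}.

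\subsection*{Proof in brief}

\begin{enumerate}
\item One matrix entry of the braid relation shows that each $2\times2$ block of $S$ is scalar or antidiagonal. The scalar blocks define the counties.
\item The mixed relation $S_1S_2R_1=R_2S_1S_2$ says that $R$ does not distinguish between members of a county. So each county can be shrunk to a point, and $S$ becomes the flip, up to signs.
\item Now draw an arrow $a\to c$ between distinct counties if $\ket{ac}$ occurs in $R\ket{ac}$. The other mixed relation forbids consecutive arrows. The braid relation for $R$ then makes the arrows disjoint, and fixes the remaining coefficients. The arrows are the nations with two counties.
\end{enumerate}

\section{The setup, and earlier work}\label{ss:setup}

\subsection{Charge-conserving solutions}

\mdef For a finite set $I$ let $V_I$ be the complex vector space with basis $\ket i$, $i\in I$. Tensor powers of $V_I$ have bases indexed by words in $I$. An operator on a tensor power is \emph{charge conserving} (cc) if it sends each word to a linear combination of its rearrangements. For $I=\ul N=\{1,\dots,N\}$ these operators are the morphisms of the monoidal category $\Match^N$.

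A cc operator $M$ on $V_I^{\otimes2}$ can be written uniquely as
\begin{equation}\label{eq:cc}
M\ket{ij}=m_{ij}\ket{ji}+m'_{ij}\ket{ij},\qquad m'_{ii}=0 .
\end{equation}
For $i\ne j$ the \emph{block} $M[i,j]$ is the matrix of $M$ on the ordered basis $(\ket{ij},\ket{ji})$. We write $M_1=M\otimes1$ and $M_2=1\otimes M$. Operators act on the left.

\mdef As in \cite{MRT}, we work with the loop braid category $\LL$ through its presentation; see \cite{BH,Damiani,FRR} for the topology behind it. It is the strict monoidal groupoid generated by an object $1$ and two morphisms $\sigma,s\in\LL(2,2)$, subject to the relations displayed below with $\sigma,s$ in place of $R,S$. Thus a \emph{charge-conserving loop braid representation}, that is, a strict monoidal functor $\FF:\LL\to\Match^N$ with $\FF(1)=1$, is the same as a pair $(R,S)=(\FF(\sigma),\FF(s))$ of invertible cc operators on $V_{\ul N}^{\otimes2}$ such that
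\begin{align}
S^2=1,\qquad S_1S_2S_1&=S_2S_1S_2, \tag{SSS}\label{SSS}\\
S_1S_2R_1&=R_2S_1S_2, \tag{SSR}\label{SSR}\\
R_1R_2S_1&=S_2R_1R_2, \tag{RRS}\label{RRS}\\
R_1R_2R_1&=R_2R_1R_2. \tag{RRR}\label{RRR}
\end{align}
(Since $S^2=1$, relation \eqref{SSR} is equivalent to the form $R_1S_2S_1=S_2S_1R_2$ used in \cite{MRT}.) We call such a pair a \emph{solution}, and allow any finite set $I$ in place of $\ul N$.

\subsection{What is taken from earlier work}

\mdef The Theorem and the recipe are due to Martin, Rowell and Torzewska \cite{MRT}; section numbers for that paper refer to its arXiv version. Nations, counties and X-symmetry originate in \cite{MR}, whose structure theory is also restated and applied in \cite{GRS}. Our proof of X-symmetry is the standard twisting argument, as in \cite{Resh,KM}. The form that we obtain for $S$ is a special case of \cite{MR}. It is also the normal form found by Lechner, Pennig and Wood \cite{LPW} for unitary involutive Yang--Baxter operators, under a coarser equivalence. Taking $S$ to be the flip is the starting point of the group-type constructions in \cite{KMRW}. Studying $R$ relative to $S$ is also suggested by the splitting of $LB_n$ into the symmetric group and the pure subgroup presented by McCool \cite{McCool}.

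None of these results is assumed below. What is new here is the route: the reduction in Lemma~\ref{lem:reduce}, followed by the direct solution in Lemma~\ref{lem:key}.

\section{Two operations in Match categories}\label{ss:prep}

\subsection{X-symmetry}

\begin{lemma}\label{lem:X}
Let $X\ket{ij}=x_{ij}\ket{ij}$ with all $x_{ij}\neq0$. If $(R,S)$ is a solution then so is $(XRX^{-1},XSX^{-1})$.
\end{lemma}

\begin{proof}
Put $Y\ket{ijk}=x_{ij}x_{ik}x_{jk}\ket{ijk}$, and let $M$ be cc. The factor $x_{ik}x_{jk}$ is symmetric in $i,j$, so the diagonal operator that it defines commutes with $M_1$. Hence $YM_1Y^{-1}=(XMX^{-1})_1$. Likewise $x_{ij}x_{ik}$ is symmetric in $j,k$, so $YM_2Y^{-1}=(XMX^{-1})_2$. Now conjugate the cubic relations by $Y$, and $S^2=1$ by $X$.
\end{proof}

Two solutions related in this way are \emph{X-equivalent}.

\subsection{Inflation}

\mdef Let $\pi:I\to K$ be a surjection, and let $M$ be a cc operator on $V_K^{\otimes2}$, written as in \eqref{eq:cc}. Its \emph{inflation} is the cc operator on $V_I^{\otimes 2}$ given, with $a=\pi(i)$ and $b=\pi(j)$, by
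\[
\widehat M\ket{ij}=
\begin{cases}
m_{ab}\ket{ji}+m'_{ab}\ket{ij} & \text{if } a\ne b,\\
m_{aa}\ket{ij} & \text{if } a=b.
\end{cases}
\]

\begin{lemma}\label{lem:inflate}
A pair $(R,S)$ of cc operators is a solution if and only if $(\widehat R,\widehat S)$ is a solution.
\end{lemma}

\begin{proof}
Call two words in $I^3$ equivalent if they differ by a sequence of exchanges of adjacent letters from different fibres of $\pi$. Let $\Omega$ be an equivalence class. These exchanges keep the letters from each fibre in order, so a word $w\in\Omega$ is determined by $\pi(w)$. Also every exchange of distinct adjacent letters of $\pi(w)$ lifts to $w$. So $\pi$ maps $\Omega$ bijectively onto the set of rearrangements of some word in $K^3$, and every such set arises.

By the definition of inflation, the span of $\Omega$ is invariant under $\widehat M_1$ and $\widehat M_2$, and the bijection turns them into $M_1$ and $M_2$, for every cc $M$. Thus $V_I^{\otimes3}$ and $V_K^{\otimes3}$ are direct sums of the same invariant pieces, with positive multiplicities in both cases. Hence each cubic relation holds on one space if and only if it holds on the other. The same argument for words of length 2 deals with invertibility and with $S^2=1$.
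\end{proof}

\section{Reduction to a signed flip}\label{ss:reduce}

\mdef Given signs $\ep_a=\pm1$ for $a\in K$, the \emph{signed flip} on $V_K^{\otimes2}$ is
\[
P_\ep\ket{ab}=\ep_{ab}\ket{ba},\qquad\text{where } \ep_{aa}=\ep_a \text{ and } \ep_{ab}=1 \text{ for } a\neq b .
\]

\begin{lemma}\label{lem:reduce}
Every solution $(R,S)$ is X-equivalent to the inflation of a solution of the form $(\overline R,P_\ep)$.
\end{lemma}

\begin{proof}
\emph{The blocks of $S$.} We have $S\ket{ii}=\ep_i\ket{ii}$ with $\ep_i=\pm1$. Fix $i\neq j$. On the basis $(\ket{iij},\ket{iji},\ket{jii})$,
\[
S_1=\begin{pmatrix}\ep_i&0&0\\0&p&q\\0&q'&p'\end{pmatrix},\quad
S_2=\begin{pmatrix}p&q&0\\q'&p'&0\\0&0&\ep_i\end{pmatrix},\quad\text{where }
S[i,j]=\begin{pmatrix}p&q\\q'&p'\end{pmatrix}.
\]
If $S[i,j]$ is scalar then these two matrices commute, so the braid relation makes them equal. This gives $p=\ep_i$, and by symmetry $p=\ep_j$. If $S[i,j]$ is not scalar then, being an involution, it has $p'=-p$. The central entry of the braid relation reads
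\[
p^2p'+\ep_iqq'=pp'^2+\ep_iqq' .
\]
So $p=p'=0$, and then $qq'=1$.

Write $i\sim j$ if $i=j$ or $S[i,j]$ is scalar. Order the labels, and apply Lemma~\ref{lem:X} with $x_{ij}$ equal to the entry $q'$ of $S[i,j]$ when $i<j$ and $i\not\sim j$, and $x_{ij}=1$ otherwise. After this,
\[
S\ket{ij}=\ep_i\ket{ij}\ \text{ and }\ \ep_i=\ep_j\quad\text{if } i\sim j,
\qquad S\ket{ij}=\ket{ji}\quad\text{if } i\not\sim j .
\]

\emph{Counties.} Put $W=S_1S_2$, so that $WS_1=S_2W$ and $WR_1=R_2W$. Suppose that $i\not\sim j$ and $j\sim k$. Then $W\ket{ijk}=\ep_j\ket{jik}$, and hence
\[
W\ket{jik}=WS_1\ket{ijk}=S_2W\ket{ijk}=\ep_jS_2\ket{jik}.
\]
If $i\sim k$, the left side would be $\pm\ket{ijk}$ and the right side $\pm\ket{jik}$, which is impossible. So $i\not\sim k$, and we have
\begin{equation}\label{eq:W}
W\ket{ijk}=\ep_j\ket{jik},\qquad W\ket{jik}=\ep_j\ket{jki}.
\end{equation}
In particular $\sim$ is transitive. Call its classes \emph{counties}, and let $K$ be the set of counties. Then $S$ is the inflation of a signed flip $P_\ep$ on $V_K^{\otimes2}$.

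\emph{The blocks of $R$.} Keep $i\not\sim j\sim k$. The matrix of $R_1$ on $(\ket{ijk},\ket{jik})$ is $R[i,j]$, and the matrix of $R_2$ on $(\ket{jik},\ket{jki})$ is $R[i,k]$. So \eqref{eq:W} and $WR_1=R_2W$ give $R[i,j]=R[i,k]$. Since $R[j,i]$ is $R[i,j]$ with the basis reversed, also $R[j,i]=R[k,i]$. Thus a block between two different counties depends only on those counties.

On words from a single county $W$ is the identity, so there $R_1=R_2$. Write $R\ket{ii}=\gamma_i\ket{ii}$. For $i\sim j$, applying $R_1=R_2$ to $\ket{iij}$ and to $\ket{ijj}$ gives $R\ket{ij}=\gamma_i\ket{ij}$ and $R\ket{ij}=\gamma_j\ket{ij}$. So $R$ acts as one scalar on all pairs from a given county.

Hence $R$ is the inflation of a cc operator $\overline R$. By Lemma~\ref{lem:inflate}, $(\overline R,P_\ep)$ is a solution.
\end{proof}

\section{Index sets and recipe for the main Theorem}\label{ss:construct}

The constructions in this section are those of \cite[\S6]{MRT}, written without reference to the order on $\ul N$.

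\subsection{Index sets and parameters}

\mdef An element $\lambda$ of the set $\SSSS_N$ consists of a partition of $\ul N$ into \emph{nations} and, for each nation $n$, a sign $\sgn(n)=\pm1$ and a non-empty subset called its \emph{top county}. The rest of the nation, if non-empty, is its \emph{bottom county}.

A \emph{parameter point} $\xx$ for $\lambda$ consists of non-zero complex numbers
\begin{itemize}
\item $\alpha_n$ for each nation $n$;
\item $\beta_n$ for each nation with a bottom county, subject to $\alpha_n+\beta_n\neq0$;
\item $\theta_{mn}$ for each ordered pair of distinct nations.
\end{itemize}

\mdef\label{pa:shape} The \emph{shape} of $\lambda$ records the two county sizes $(k,l)$ of each nation, with $k\ge1$ and $l\geq0$. It is an ordered pair of multisets, one for the positive nations and one for the negative. Let $J_N^\pm$ be the set of shapes. Two elements of $\SSSS_N$ have the same shape exactly when they differ by a permutation in $\Sigma_N$. We regard $J^\pm_N$ as a subset of $\SSSS_N$ by choosing one element of each shape. In \cite{MRT} this is done by filling the counties with consecutive numbers; any choice will serve.

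\subsection{The recipe}

\mdef\label{pa:recipe} Given $(\lambda,\xx)$ and $i$ in nation $n$, put
\[
(\gamma_i,\ep_i)=
\begin{cases}
(\alpha_n,\ \sgn(n)) & \text{if $i$ is in the top county,}\\
(\beta_n,\ -\sgn(n)) & \text{if $i$ is in the bottom county.}
\end{cases}
\]
Define the pair $\RR(\lambda,\xx)=(R,S)$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{Position of $i$ and $j$} & R\ket{ij} & S\ket{ij}\\ \hline
\text{same county (including $i=j$)} & \gamma_i\ket{ij} & \ep_i\ket{ij}\\
\text{same nation, $i$ top, $j$ bottom} & \ep_i\gamma_i\ket{ji} & \ket{ji}\\
\text{same nation, $i$ bottom, $j$ top} & \ep_i\gamma_i\ket{ji}+(\gamma_i+\gamma_j)\ket{ij} & \ket{ji}\\
\text{$i\in m$ and $j\in n$, nations $m\neq n$} & \theta_{mn}\ket{ji} & \ket{ji}
\end{array}
\]

\mdef Example. For one positive nation with top county $\{1\}$ and bottom county $\{2\}$ we get, in the basis $11,21,12,22$,
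\[
R=\begin{pmatrix}\alpha&&&\\&\alpha+\beta&\alpha&\\&-\beta&0&\\&&&\beta\end{pmatrix},\qquad
S=\begin{pmatrix}1&&&\\&0&1&\\&1&0&\\&&&-1\end{pmatrix}.
\]

\mdef To compare with \cite[\S6.2]{MRT}, note that the matrices called $A(i,j)$ and $B(i,j)$ there, for $i<j$, are our $R[j,i]$ and $S[j,i]$. The nations are numbered there, and for $m<n$ the parameters are $\mu_{mn},C_{mn}\in\C^\times$, with
\[
\theta_{mn}=\mu_{mn}/C_{mn},\qquad \theta_{nm}=\mu_{mn}C_{mn}.
\]
Every pair of non-zero numbers has this form, so the families of matrices are the same. We have corrected one misprint in the arXiv version. The block of $S$ within a bottom county is printed there as $\sgn(n)\,1$, whereas both the rank 2 lemma of that paper and Lemma~\ref{lem:reduce} force it to be $\ep_i1=-\sgn(n)\,1$.

\section{Main Theorem}\label{ss:main}

\subsection{The key Lemma}

\begin{lemma}\label{lem:key}
Let $S=P_\ep$ on $V_K^{\otimes2}$, and let
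\[
R\ket{ab}=r_{ab}\ket{ba}+u_{ab}\ket{ab},\qquad u_{aa}=0 .
\]
Draw an arrow $a\to c$ whenever $u_{ac}\ne0$. Then $(R,S)$ is a solution if and only if all $r_{ab}$ are non-zero and, for every arrow $a\to c$:
\begin{enumerate}
\item[\rm(a)] no other arrow starts or ends at $a$ or $c$;
\item[\rm(b)] $\ep_a=-\ep_c$, \ $r_{ac}=\ep_ar_{aa}$, \ $r_{ca}=\ep_cr_{cc}$ \ and \ $u_{ac}=r_{aa}+r_{cc}$;
\item[\rm(c)] $r_{ab}=r_{cb}$ and $r_{ba}=r_{bc}$ for all $b\notin\{a,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All displayed formulas hold whether or not $a,b,c$ are distinct.

\emph{Relations \eqref{SSS} and \eqref{SSR}.} Clearly $S^2=1$. We have $S_1S_2\ket{abc}=\ep_{ac}\ep_{bc}\ket{cab}$, and the coefficient is symmetric in $a,b$. So $S_1S_2M_1=M_2S_1S_2$ for every cc $M$. Taking $M=S$ and $M=R$, both relations always hold.

\emph{Relation \eqref{RRS}.} Put $Q=R_1R_2$. Then
\begin{equation}\label{eq:Q}
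\begin{aligned}
Q\ket{abc}&=r_{ac}r_{bc}\ket{cab}+u_{ac}r_{bc}\ket{acb}+r_{ab}u_{bc}\ket{bac}+u_{ab}u_{bc}\ket{abc},\\
Q\ket{bac}&=r_{ac}r_{bc}\ket{cba}+r_{ac}u_{bc}\ket{bca}+r_{ba}u_{ac}\ket{abc}+u_{ba}u_{ac}\ket{bac}.
\end{aligned}
\end{equation}
Multiply the second line by $\ep_{ab}$, and subtract $S_2$ applied to the first. Writing $t_{ab}=\ep_{ab}r_{ab}$, and using $\ep_{ab}u_{ab}=u_{ab}$ and $\ep_{ab}=\ep_{ba}$, we get
\begin{equation}\label{eq:first}
\begin{aligned}
(QS_1-S_2Q)\ket{abc}={}&\ep_{ab}\ep_{ac}\,u_{bc}(t_{ac}-t_{ab})\ket{bca}+u_{ac}(t_{ba}-t_{bc})\ket{abc}\\
&+u_{ba}u_{ac}\ket{bac}-u_{ab}u_{bc}\ket{acb}.
\end{aligned}
\end{equation}
We claim that \eqref{RRS} is equivalent to
\begin{equation}\label{eq:cond}
u_{ab}u_{bc}=0\quad\text{and}\quad u_{ac}(t_{ba}-t_{bc})=0\qquad\text{for all } a,b,c .
\end{equation}
These conditions make every term of \eqref{eq:first} vanish. Conversely, assume \eqref{RRS}. If $u_{ab}u_{bc}\neq0$ then $a\neq b\neq c$, so the word $acb$ differs from the other three words in \eqref{eq:first}, and its term cannot cancel. Hence the first condition holds, and the last two terms always vanish. If now $u_{ac}\neq0$ then $a\ne c$, so $abc\ne bca$, and the second condition follows.

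The first condition in \eqref{eq:cond} says that, for every arrow $a\to c$, no arrow ends at $a$ or starts at $c$. Taking $b=a$, $b=c$ and $b\notin\{a,c\}$ in turn, the second says that, for every arrow $a\to c$,
\begin{equation}\label{eq:half}
r_{ac}=\ep_ar_{aa},\qquad r_{ca}=\ep_cr_{cc},\qquad r_{ba}=r_{bc}\ \ (b\notin\{a,c\}).
\end{equation}
So \eqref{eq:cond} follows from either side of the equivalence in the Lemma, and we assume it from now on.

\emph{Invertibility.} Since $u_{ab}u_{ba}=0$, the block $R[a,b]$ has determinant $-r_{ab}r_{ba}$. So $R$ is invertible if and only if all $r_{ab}$, including the $r_{aa}$, are non-zero. We assume this too.

\emph{Relation \eqref{RRR}.} Use \eqref{eq:Q} again, omitting products of consecutive arrows:
\begin{align*}
QR_1\ket{abc}={}&r_{ab}\bigl(r_{ac}r_{bc}\ket{cba}+r_{ac}u_{bc}\ket{bca}+r_{ba}u_{ac}\ket{abc}\bigr)\\
&+u_{ab}\bigl(r_{ac}r_{bc}\ket{cab}+u_{ac}r_{bc}\ket{acb}\bigr),\\
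R_2Q\ket{abc}={}&r_{ac}r_{bc}\bigl(r_{ab}\ket{cba}+u_{ab}\ket{cab}\bigr)+u_{ac}r_{bc}r_{cb}\ket{abc}\\
&+r_{ab}u_{bc}\bigl(r_{ac}\ket{bca}+u_{ac}\ket{bac}\bigr).
\end{align*}
The terms in $\ket{cba}$, $\ket{bca}$ and $\ket{cab}$ agree, and the others have the common factor $u_{ac}$. So \eqref{RRR} holds if and only if, for every arrow $a\to c$ and every $b$,
\begin{equation}\label{eq:second}
(r_{ab}r_{ba}-r_{bc}r_{cb})\ket{abc}+u_{ab}r_{bc}\ket{acb}-r_{ab}u_{bc}\ket{bac}=0 .
\end{equation}

For $b\notin\{a,c\}$ the three words are distinct. Since $r_{ba}=r_{bc}$, equation \eqref{eq:second} then says that $r_{ab}=r_{cb}$ and $u_{ab}=u_{bc}=0$. Together with \eqref{eq:cond}, this is exactly (a) and (c).

For $b=a$ and $b=c$, equation \eqref{eq:second} reads
\[
r_{aa}^2-r_{ac}r_{ca}-r_{aa}u_{ac}=0,\qquad r_{ac}r_{ca}-r_{cc}^2+r_{cc}u_{ac}=0 .
\]
By \eqref{eq:half} we have $r_{ac}r_{ca}=\eta\,r_{aa}r_{cc}$, where $\eta=\ep_a\ep_c$. So these equations are equivalent to
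\[
u_{ac}=r_{aa}-\eta\,r_{cc}=r_{cc}-\eta\,r_{aa}.
\]
If $\eta=1$ they give $u_{ac}=-u_{ac}$, which is impossible for an arrow. So they hold exactly when $\eta=-1$ and $u_{ac}=r_{aa}+r_{cc}$. Together with \eqref{eq:half}, this is (b).
\end{proof}

\subsection{Statement and proof of the main Theorem}

\begin{theorem}[Martin--Rowell--Torzewska {\cite[\S7]{MRT}}]\label{th:main}
Let $N\geq1$.
\begin{enumerate}
\item[\rm(A)]
{\rm(I)} For every $\lambda\in\SSSS_N$ and every parameter point $\xx$, the pair $\RR(\lambda,\xx)$ defines a charge-conserving loop braid representation $\LL\to\Match^N$.
\\ {\rm(II)} Every such representation is X-equivalent to one of these.
\item[\rm(B)]
{\rm(I)} In particular $\RR(\lambda,\xx)$ defines such a representation for every $\lambda\in J_N^\pm$ and every parameter point $\xx$.
\\ {\rm(II)} Every such representation is obtained from one with $\lambda\in J_N^\pm$ by a permutation of the basis labels and an X-equivalence.
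\end{enumerate}
\end{theorem}

\begin{proof}
(AI), (BI). Let $K$ be the set of counties of $\lambda$. By the table in (\ref{pa:recipe}), $\RR(\lambda,\xx)$ is the inflation of a pair $(\overline R,P_\ep)$ on $V_K^{\otimes2}$. In the notation of Lemma~\ref{lem:key}, all $r_{ab}$ are non-zero, and the arrows run from each bottom county to the top county of the same nation. So (a) holds. The first three rows of the table give (b), and the last gives (c). Lemmas~\ref{lem:key} and~\ref{lem:inflate} now show that $\RR(\lambda,\xx)$ is a solution.

(AII). By Lemma~\ref{lem:reduce} we may assume that the given solution is the inflation of a solution $(\overline R,P_\ep)$, indexed by a set $K$ of counties partitioning $\ul N$. Apply Lemma~\ref{lem:key} to $(\overline R,P_\ep)$. By (a) the arrows are disjoint. Make each arrow $a\to c$ into a nation $n$ with top county $c$ and bottom county $a$, and make each remaining county $c$ a nation by itself. Put
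\[
\sgn(n)=\ep_c,\qquad \alpha_n=r_{cc},\qquad\text{and, if there is a bottom county,}\quad \beta_n=r_{aa}.
\]
By (b) we have $\alpha_n+\beta_n=u_{ac}\neq0$, and the first three rows of the table hold. If $a$ and $b$ are counties in different nations $m$ and $n$, then $u_{ab}=0$. By (c), $r_{ab}$ does not change when $a$ or $b$ is replaced by the other county of its nation. Calling this common value $\theta_{mn}$ gives the last row.

(BII). The recipe refers to a label only through its county. So the basis permutation $\ket i\mapsto\ket{w(i)}$, for $w\in\Sigma_N$, carries $\RR(\lambda,\xx)$ to $\RR(w\lambda,w\xx)$, where $w\xx$ gives the relabelled nations their old parameters. By (\ref{pa:shape}) we can choose $w$ with $w\lambda\in J^\pm_N$. Now use (AII).
\end{proof}

\section{Discussion}

\mdef There are $2k$ signed shapes for a nation of size $k$, so
\[
\sum_{N\geq0}|J_N^\pm|\,z^N=\prod_{k\geq1}(1-z^k)^{-2k}=1+2z+7z^2+18z^3+\cdots .
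\]
By MacMahon's theorem, $\prod_{k\ge1}(1-z^k)^{-k}$ is the generating function for plane partitions \cite[\S7.20]{Stanley}. Hence $|J_N^\pm|$ is the number of ordered pairs of plane partitions of total degree $N$, as observed in \cite{MRT}.

\mdef In the coordinates $\alpha_n,\beta_n,\theta_{mn}$, the pair $(\lambda,\xx)$ in (AII) is unique. Indeed, suppose that $X$ conjugates one output of the recipe to another. Scalar blocks are unchanged, so the counties agree. For $i,j$ in different counties both operators $S$ act as the flip, so $x_{ij}=x_{ji}$ and $X$ is scalar on that block. Hence the two outputs are equal, and $(\lambda,\xx)$ is read off as in the proof of (AII). In these coordinates the proof of the Theorem is also valid over any field of characteristic other than 2.

\mdef The blocks in Lemma~\ref{lem:reduce} were determined from \eqref{SSS} and \eqref{SSR} alone, and Lemmas~\ref{lem:X} and~\ref{lem:inflate} treat each relation separately. So the reduction applies equally to virtual braids, for which \eqref{RRS} is omitted. Up to X-equivalence, their charge-conserving representations are the inflations of the pairs $(\overline R,P_\ep)$ in which the signs are arbitrary and $\overline R$ is any invertible cc solution of \eqref{RRR}. That problem contains the whole of \cite{MR}. For loop braids it is the ban on consecutive arrows in \eqref{eq:cond} that lets us avoid it.

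\begin{thebibliography}{99}

\bibitem{BH} T.~E. Brendle and A.~Hatcher. Configuration spaces of rings and wickets. \emph{Comment. Math. Helv.}, 88(1):131--162, 2013.

\bibitem{Dahm} D.~M. Dahm. \emph{A generalization of braid theory}. PhD thesis, Princeton University, 1962.

\bibitem{Damiani} C.~Damiani. A journey through loop braid groups. \emph{Expo. Math.}, 35(3):252--285, 2017.

\bibitem{DMR} C.~Damiani, P.~Martin, and E.~C. Rowell. Generalisations of Hecke algebras from loop braid groups. \emph{Pacific J. Math.}, 323(1):31--65, 2023.

\bibitem{FRR} R.~Fenn, R.~Rim\'anyi, and C.~Rourke. The braid-permutation group. \emph{Topology}, 36(1):123--135, 1997.

\bibitem{GRS} C.~Galindo and L.~Rodr\'iguez Sierra. Link invariants from charge-conserving Yang--Baxter operators. arXiv:2611.33552, 2026.

\bibitem{Goldsmith} D.~L. Goldsmith. The theory of motion groups. \emph{Michigan Math. J.}, 28(1):3--17, 1981.

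\bibitem{KMRW} Z.~K\'ad\'ar, P.~Martin, E.~Rowell, and Z.~Wang. Local representations of the loop braid group. \emph{Glasg. Math. J.}, 59(2):359--378, 2017.

\bibitem{KM} P.~P. Kulish and A.~I. Mudrov. On twisting solutions to the Yang--Baxter equation. arXiv:math/9811044, 1998.

\bibitem{LPW} G.~Lechner, U.~Pennig, and S.~Wood. Yang--Baxter representations of the infinite symmetric group. \emph{Adv. Math.}, 355:106769, 2019. arXiv:1707.00196.

\bibitem{MR} P.~Martin and E.~C. Rowell. Classification of spin-chain braid representations. arXiv:2112.04533.

\bibitem{MRT} P.~Martin, E.~C. Rowell, and F.~Torzewska. Classification of charge-conserving loop braid representations. \emph{J. Algebra}, 666:878--931, 2025. arXiv:2301.13831.

\bibitem{McCool} J.~McCool. On basis-conjugating automorphisms of free groups. \emph{Canad. J. Math.}, 38(6):1525--1529, 1986.

\bibitem{Resh} N.~Reshetikhin. Multiparameter quantum groups and twisted quasitriangular Hopf algebras. \emph{Lett. Math. Phys.}, 20:331--335, 1990.

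\bibitem{Stanley} R.~P. Stanley. \emph{Enumerative Combinatorics}, volume~2. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
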